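# Connection problem for Painlevé II and IV tau functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the connection coefficients of the Painlevé IV tau function between its eight special rays, for arbitrary values of both parameters of the equation. The same proof covers Painlevé II, where it extends the recent formulas of Iorgov, Lisovyy, Tamarin and Zhuravlov to a larger set of monodromy data. The method is Hamiltonian averaging across the sectors of elliptic behavior. It needs neither a Lax pair nor a previously known connection constant.

## 1. Introduction

A Painlevé equation determines its tau function only through the logarithmic derivative. Local analysis therefore gives the asymptotics up to a constant factor, and comparing these factors in different directions is a global problem. We solve it simultaneously for P$_{\rm II}$ and P$_{\rm IV}$.

Let $d\in\{2,3\}$, let $\theta=(\theta_1,\dots,\theta_d)\in\mathbb C^d$ satisfy $\sum\theta_j=0$, and put $m=\sum\theta_j^2$. The $\sigma$-forms of the two equations are
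$$
(\sigma'')^2=\Pi(\sigma',\sigma-t\sigma'),\qquad
\Pi(v,h)=\begin{cases}2vh-4v^3+\frac m2,& d=2\quad(\mathrm P_{\rm II}),\\ h^2-4\prod_j(v-\theta_j),& d=3\quad(\mathrm P_{\rm IV}).\end{cases}\tag{1.1}
$$
Every non-affine solution has the form $\sigma=(\ln\tau)'$, where the tau function $\tau$ is entire [O]. We use the following notation:

| $d$ | $s$ | $\kappa$ | $N$ |
|---|---|---|---|
| $2$ | $4\sqrt2\,e^{i\pi/2}t^{3/2}$ | $1/6$ | $64$ |
| $3$ | $t^2$ | $1/2$ | $27$ |

The special rays in the $t$-plane are $R_p^-:\arg s=\pi p$ and $R_p^+:\arg s=\pi p+\frac\pi2$. There are six of them for P$_{\rm II}$ and eight for P$_{\rm IV}$. Put $e_+=\frac{dm}{12}$, $e_-=\frac{dm}{d+1}-\frac{d-1}{12}$ and, with $i=e^{i\pi/2}$,
$$
\mathcal D(\nu)=(i|s|)^{e_+-\frac d2\nu^2}e^{i\kappa\nu|s|},\qquad
\mathcal G(\omega)=(i\sqrt d\,|s|)^{e_--\frac12\omega^2}\exp\Big\{\frac{\kappa|s|^2}{2N}+\frac{i\kappa\omega|s|}{\sqrt d}\Big\}.
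$$
The asymptotics we consider is, for every $\delta>0$,
$$
\tau=\begin{cases}
A_p\mathcal D(\nu_p)+A_p'\mathcal D(\nu_p+1)+A_p''\mathcal D(\nu_p-1)+O\big(|s|^{-\frac12+\delta}\mathcal D(\nu_p)\big)&\text{on }R_p^+,\\[2pt]
B_p\mathcal G(\omega_p)+B_p'\mathcal G(\omega_p+1)+B_p''\mathcal G(\omega_p-1)+O\big(|s|^{-\frac12+\delta}\mathcal G(\omega_p)\big)&\text{on }R_p^-.
\end{cases}\tag{1.2}
$$
Here $\nu_p,\omega_p$ lie in the closed strip $|\Re z|\le\frac12$. The primed terms contribute to the leading order only on its boundary. Neighboring parameters will be related by
$$
e^{2\pi i(\nu_{p-1}+\nu_p)}=1-e^{2\pi i\omega_p},\qquad
e^{2\pi i(\omega_p+\omega_{p+1})}=\prod_j\Big(1-e^{2\pi i(\nu_p-(-1)^p\theta_j)}\Big).\tag{1.3}
$$
Finally, let $\mathsf G(z)=(2\pi)^{-z/2}G(1+z)$, where $G$ is the Barnes function.

**Theorem A.** *Let $\theta$ be arbitrary. For any $\nu_0,\omega_0$ in the strip there is a tau function $\tau_{\nu_0,\omega_0}$ with the following property. Use (1.3) to build a sequence $\dots,\nu_{-1},\omega_0,\nu_0,\omega_1,\dots$ in the strip, continuing in each direction as long as the right sides are nonzero. Then (1.2) holds on every ray reached, and for adjacent rays*
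$$
\frac{B_p}{A_p}=C\,e^{\pi i\left(c_1+\frac12\omega_p^2-2\nu_p\omega_p\right)}\frac{\mathsf G(-\omega_p)}{\prod_j\mathsf G\big(\nu_p-(-1)^p\theta_j\big)},\tag{1.4a}
$$
$$
\frac{B_{p+1}}{A_p}=C\,e^{\pi i\left(c_2-\frac d2\nu_p^2+2\nu_p\omega_{p+1}\right)}\frac{\mathsf G(\omega_{p+1})}{\prod_j\mathsf G\big((-1)^p\theta_j-\nu_p\big)},\tag{1.4b}
$$
*with denominators cleared if they vanish. The constants are*
$$
\begin{aligned}
\mathrm P_{\rm II}:&\quad C=2^{\frac{1-10m}3}e^{\zeta'(-1)},&&c_1=-\tfrac m3,&&c_2=\tfrac{1-2m}{12},\\
\mathrm P_{\rm IV}:&\quad C=3^{\frac{3-15m}8}e^{2\zeta'(-1)},&&c_1=\tfrac{1-9m}{24},&&c_2=\tfrac{1-m}8.
\end{aligned}\tag{1.5}
$$
*Conversely, suppose that a tau function satisfies $\sigma/(\kappa s')\to\nu$ and $\sigma'/s'^2\to0$ along some sequence $t\to\infty$ with $\arg s\to\frac\pi2$, where all $\nu-\theta_j\notin\mathbb Z$. Then it is a multiple of one of the functions $\tau_{\nu_0,\omega_0}$.*

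Connection coefficients of generic tau functions were computed for P$_{\rm III}(D_8)$ in [IP], for P$_{\rm VI}$ and homogeneous P$_{\rm II}$ in [ILP], and for P$_{\rm I}$ in [LR]. The closest earlier result is Theorem A of Iorgov, Lisovyy, Tamarin and Zhuravlov [ILTZ]. It is (1.4) for $d=2$; their parameter is $\theta_1-\theta_2$, and our $\omega_p,B_p$ are their $\omega_{p+1},B_{p+1}$. They assume that all six numbers $e^{2\pi i\nu_p},e^{2\pi i\omega_p}$ avoid $\mathbb R_{\le0}$. Corollary 4.4 requires only that the two numbers attached to the rays being compared are nonzero. This includes the cases $\Re\nu_p=\frac12$ and $\Re\omega_p=\frac12$, which were anticipated but not proved there.

The main new case is P$_{\rm IV}$, for which [ILTZ] report that not even a conjecture was available. The shape of (1.2) comes from the Fourier expansions proposed in [Na, BLMST]. Connection formulas for the P$_{\rm IV}$ transcendent itself are due to Kitaev and Kapaev (see [GL]), so we claim no novelty for (1.3). Total integrals of the special Clarkson–McLeod solutions were evaluated in [XXZ].

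The proof in [ILTZ] combines the extended Jimbo–Miwa–Ueno differential with Kapaev's formulas and a constant from [DXZ]. We work directly with (1.1). Starting from a special ray, we cross $n$ rows of zeros of $\tau$ and follow the corridor between two rows to the middle of the sector. There we switch to the other period of the elliptic curve and leave toward the next ray. The error is $O(1/n)$, while the answer does not depend on $n$.

Several ingredients have precedents. Averaging through the elliptic sectors was proposed as a route to connection problems by Joshi and Kruskal [JK]. Rows of poles were analyzed in [CC], and adiabatic invariants were used in [CCH] to compute the Stokes constant of P$_{\rm I}$. The leading term in (3.3) below is familiar from the formal theta series of [EM, Iw]; for modularity in the P$_{\rm I}$ case see also [IT].

Section 2 introduces action-angle variables and studies the periods. Section 3 contains the asymptotic analysis. Theorem A is proved in Section 4.

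## 2. Elliptic curves and action-angle variables

### 2.1. Generalities

Along a solution, the point $(v,w)=(\sigma',\sigma'')$ lies on the curve
$$w^2=\Pi(v,h),\qquad h=H-tv,$$
with $H=\sigma$. We uniformize it by $v=v_0-\wp(z)$, $w=-\wp'(z)$, where $v_0=-t/6$ for $d=2$ and $v_0=t^2/12$ for $d=3$. Let $\Delta=g_2^3-27g_3^2$.

For a cycle $\gamma$ put $\varpi_\gamma=\oint_\gamma dz$ and $\eta_\gamma=-\oint_\gamma\wp\,dz$. The action $I_\gamma(t,H)$ is defined up to a constant by
$$
2\pi i\,dI_\gamma=\oint_\gamma(dH-v\,dt)\frac{dv}w=\varpi_\gamma\,dH-(v_0\varpi_\gamma+\eta_\gamma)\,dt.\tag{2.1}
$$
This form is closed because $w$ depends on $(t,H)$ only through $h$.

Choose a basis $(\gamma,\gamma')$ with $\Im(\varpi_{\gamma'}/\varpi_\gamma)>0$. Set $I=I_\gamma$, $\Omega=2\pi i/\varpi_\gamma$ and $\ln q=\Omega\varpi_{\gamma'}$, and use $(I,t)$ as coordinates. Recall that
$$
\frac{\eta_\gamma}{\varpi_\gamma}=-\frac{\Omega^2E_2}{12},\qquad E_2=1-24\sum_{k\ge1}\frac{q^k}{(1-q^k)^2},\qquad \Delta=\Omega^{12}q\prod_{k\ge1}(1-q^k)^{24}.\tag{2.2}
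$$
Together with Legendre's relation, (2.1) gives
$$
dH=\Omega\,dI+\big(v_0-\tfrac1{12}\Omega^2E_2\big)dt,\qquad 2\pi i\,dI_{\gamma'}=\ln q\;dI+\Omega\,dt.\tag{2.3}
$$
Introduce the angles $\varphi=\Omega z$ and $\psi=\varphi-\frac12\ln q-\pi i$, and the functions
$$
L(\psi)=\sum_{k\ge0}\ln\big[(1+q^{k+\frac12}e^{\psi})(1+q^{k+\frac12}e^{-\psi})\big],\qquad \ell=\partial_\psi L.
$$
The symbol $\langle\cdot\rangle$ denotes the mean over $\psi\in[0,2\pi i]$. Note that $\langle L\rangle=0$ and $\ell(0)=0$.

**Lemma 2.1.** *Where $\Delta\neq0$, non-affine solutions of (1.1) correspond to solutions of*
$$\psi'=\partial_IK,\qquad I'=-\partial_\psi K,\qquad K=H-\Omega\ell.$$
*In the variables $(I,\varphi)$ the Hamiltonian is $H-\Omega(\ell-\frac12)$. Moreover,*
$$
v-\partial_tH=\Omega^2\partial_\psi\ell,\qquad \tfrac12\partial_I\big(\Omega\langle\ell^2\rangle\big)=-\tfrac1{24}\partial_t\ln(q\Delta).\tag{2.4}
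$$

*Proof.* The function $\ell-\frac12$ is the logarithmic $\varphi$-derivative of the odd Jacobi theta function. The first identity in (2.4) is therefore the usual expression of $\wp$ through that function.

Let $\varkappa=dh\wedge dv/w$. Since $v'=w$ and $h'=-tw$, the flow spans the kernel of $\varkappa-dH\wedge dt$. The form $\varkappa$ is closed and equals $dH\wedge dz=dI\wedge d\varphi$ at fixed $t$. Thus locally $\varkappa=dI\wedge d\varphi-dU\wedge dt$, and the Hamiltonian is $H+U$.

From $\sigma'=v$ we get $I'=(v-\partial_tH)/\Omega=\Omega\,\partial_\varphi\ell$. Hence $U=-\Omega(\ell-\frac12)+k(I,t)$. The involution $w\mapsto-w$ reverses $\varkappa$, $\varphi$ and $\ell-\frac12$, so $\partial_Ik=0$ and $k$ may be dropped. By (2.3), $\partial_t\ln q=\partial_I\Omega$, so passing from $\varphi$ to $\psi$ subtracts $\Omega/2$ from the Hamiltonian.

Equation (2.3) also gives $\partial_t\Omega=-\frac1{12}\partial_I(\Omega^2E_2)$. Then by (2.2)
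$$\partial_t\ln\Delta=12\,\partial_t\Omega/\Omega+E_2\,\partial_I\Omega=-\partial_I(\Omega E_2).$$
The Fourier series of $\ell$ gives $\langle\ell^2\rangle=(E_2-1)/12$, and the second identity follows. ∎

### 2.2. Actions

To treat both types of rays at once, put $\Lambda=\frac12\ln d-\frac{\pi i}2$ and
$$
\begin{aligned}
&s_+=s,&&d_+=d,&&\kappa_+=\kappa,&&V_+=0,&&\Theta_+=(\theta_1,\dots,\theta_d),&&\beta_+=\tfrac d{d+1}-\tfrac12,\\
&s_-=e^\Lambda s,&&d_-=1,&&\kappa_-=\tfrac\kappa d,&&V_-=\tfrac{\kappa s^2}{2N},&&\Theta_-=(0),&&\beta_-=\tfrac d{d+1}.
\end{aligned}
$$
Let $P_\pm(a)=\prod_{\vartheta\in\Theta_\pm}(a-\vartheta)$. For $d=2,3$ one has $e_\pm=\beta_\pm m-\frac{d-d_\pm}{12}$.

First take $\theta=0$ and set $u=H/V_-'$, that is, $u=-8H/t^2$ or $u=27H/t^3$. Then
$$\Delta=(tH)^d(1-u).$$
For $t>0$ and $0<u<1$ the cubic has three real roots. One adjacent pair merges at $u=0$ and the other at $u=1$. The cycles $\gamma_+$ and $\gamma_-$ around these two pairs form a basis. Put
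$$f(u)=u\;{}_2F_1(\alpha,1-\alpha;2;u),\qquad \alpha=\tfrac{d-1}{2d},\qquad\text{so that}\quad 2\sin\pi\alpha=\sqrt d .$$

**Lemma 2.2.** *For $\theta=0$, with suitable orientations and integration constants, the actions of $\gamma_\pm$ are*
$$I_+=\frac{s_+}Nf(u),\qquad I_-=\frac{s_-}Nf(1-u).\tag{2.5}$$
*The ratio $W=I_-/I_+$ has a holomorphic inverse from $\{\Re W>0\}$ into $\{\Im u<0\}$. It satisfies $u\to0$ as $W\to\infty$ and $u\to1$ as $W\to0$.*

*Proof.* Expanding $1/w$ and taking residues gives $\partial_HI_+=f'(u)/(\kappa s')$, where $f'={}_2F_1(\alpha,1-\alpha;1;u)$. By the Picard–Lefschetz formula, the period over $\gamma_-$ satisfies the same hypergeometric equation. It is holomorphic at $u=1$, and its value there is a residue at the double root $v=V_-''$. This gives $\partial_HI_-=f'(1-u)/(\kappa_-s_-')$.

Thus the two sides of (2.5) have the same $H$-derivative. By (2.1), $I_\pm$ is constant on the locus $H=V_\pm'$, since $dH-v\,dt$ vanishes at the node $v=V''_\pm$. This proves (2.5).

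For the second statement we examine boundary values, as is done for curves of marginal stability [AFS]. The integrand of Euler's integral for $f(u)/u$ has argument at most $\pi\alpha<\frac\pi2$ in modulus. So $f$ vanishes only at $0$ in the closed cut plane. Consequently
$$W=-i\sqrt d\,f(1-u)/f(u)$$
is holomorphic for $\Im u<0$ and extends continuously to the boundary. It is infinite only at $u=0$, vanishes only at $u=1$, and has a finite nonzero limit at infinity. Also $W'\ne0$, since $2\pi i\,dI_+\wedge dI_-=\pm dH\wedge dt$ by (2.3).

On $(0,1)$ we have $\Re W=0$. The function $f(1-u)-\frac{\sin\pi\alpha}\pi f(u)\ln u$ is real analytic at $0$. This gives $\Re W=-d/2$ for $u<0$, and symmetrically $\Re W^{-1}=-1/2$ for $u>1$. Hence $W$ is a proper unramified map over the right half-plane, with nonempty preimage near $u=0$. It is therefore invertible there. ∎

We attach the signs $+$ and $-$ to the bases $(\gamma_+,\gamma_-)$ and $(\gamma_-,-\gamma_+)$. By (2.5),
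$$\ln q_+=-2\pi\sqrt d\,\frac{f'(1-u)}{f'(u)},\qquad \ln q_+\ln q_-=4\pi^2.$$
So both bases are positively oriented, and $\ln q_\pm$ are real for $0<u<1$.

We work near the set $I_+,I_->0$, which lies over the arc $W>0$. There we take the principal values of $\ln u$ and $\ln(1-u)$, and $\arg s=-\arg f(u)$. At the ends $u=0$ and $u=1$, labeled $+$ and $-$, one has $\arg s_\pm\to\pm\frac\pi2$. These are the rays $R_0^\pm$.

Now let $\theta$ be arbitrary and $|s|\gg|\theta|$. The curve is quasi-homogeneous, with $s$, $\theta$ and $dI_\gamma$ of weight one and $u$ of weight zero. Expand (2.1) in $\theta$. By symmetry there is no linear term, so every term has nonzero weight in $(t,H)$ and a unique homogeneous primitive. This defines $I_\pm$ as $s$ times a holomorphic function of $(u,\theta/s)$, symmetric in $\theta$. Below, $\partial_m$ extracts the coefficient of $m$ in such expansions.

**Lemma 2.3.** *At fixed $I_\pm$ and $\theta=0$ one has $\partial_mH=\frac12\partial_t\ln H$. Near the end $\pm$, the functions $(H-V'_\pm)/(s_\pm s'_\pm)$, $\Omega_\pm/s_\pm'$ and $q_\pm$ are holomorphic in $(I_\pm/s,\theta/s)$ at the origin. Their expansions begin with*
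$$
H=V_\pm'+\Big[\kappa_\pm I_\pm+\frac{\beta_\pm m-\frac12d_\pm I_\pm^2}{s_\pm}+O(s^{-2})\Big]s_\pm',\qquad
q_\pm=s_\pm^{-d_\pm}\big[P_\pm(I_\pm)+O(s^{-1})\big].\tag{2.6}
$$

*Proof.* At $\theta=0$, direct differentiation gives, for both values of $d$,
$$
\partial_m\frac1w=\partial_h\frac{\Pi_h}{8v^2w},\qquad \frac d{dv}\frac wv=-\frac1w\Big(2v+\frac{H\,\Pi_h}{2v^2}\Big).
$$
By the first identity, $2\pi i\,\partial_mI_\gamma$ and $\oint_\gamma\frac{\Pi_h\,dv}{8v^2w}$ have the same differential. Both have weight $-1$, so they coincide. By the second identity they equal $-\frac1{2H}\oint_\gamma\frac{v\,dv}w$. Thus $\partial_mI_\gamma=\partial_tI_\gamma/(2H)$ at fixed $H$, which is the first claim.

The periods over $\gamma_\pm$ stay holomorphic when the two enclosed roots merge, and so does $q_\pm$ by (2.2). The term of $H$ linear in $I_\pm$ follows from (2.5).

At the end $-$, (2.2) gives $q_-\sim(1-u)/N\sim I_-/s_-$. At the end $+$ the distant root of the cubic is $\sim\Omega_+^2/4$, so (2.2) gives $q_+\sim(v_1-v_2)^2/(16\Omega_+^4)$, where $v_1,v_2$ are the close roots. To leading order, $(v_1-v_2)^2$ equals $-2P_+(I_+)/t$ for $d=2$ and $16P_+(I_+)/t^2$ for $d=3$. This proves the formula for $q_\pm$.

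The coefficients of $I_\pm^2$ and $m$ in $H$ now follow from $\partial_I^2H=\partial_t\ln q$ and from the first claim. ∎

Define constant multiples $\Delta_\pm$ of $\Delta$, and branches of their logarithms, by their values at $\theta=0$:
$$
\ln\Delta_+=2d\ln s_++d\ln\frac uN+\ln(1-u),\qquad \ln\Delta_-=2d\ln s_-+d\ln u+\ln\frac{1-u}N .
$$
Then
$$\ln\Delta_--\ln\Delta_+=2d\Lambda+(d-1)\ln N.\tag{2.7}$$
For large $I_\pm=a$ near the positive axis, as $s\to\infty$ at the end $\pm$,
$$
\begin{aligned}
\ln q_\pm&=\textstyle\sum_{\Theta_\pm}\ln(a-\vartheta)-d_\pm\ln s_\pm+O(s^{-1}),\\
\ln(q_\pm\Delta_\pm)&=\textstyle2\sum_{\Theta_\pm}\ln(a-\vartheta)+2(d-d_\pm)\ln s_\pm+O(s^{-1}).
\end{aligned}\tag{2.8}
$$

### 2.3. Prepotentials

Let $g(x)=\frac12x^2\ln x-\frac34x^2$. For $I_\pm=a$ as above, define $F_\pm(a,t)$ by $\partial_tF_\pm=H$ and the normalization at the end $\pm$
$$
F_\pm=V_\pm+\kappa_\pm as_\pm+\big(\beta_\pm m-\tfrac12d_\pm a^2\big)\ln s_\pm+\textstyle\sum_{\Theta_\pm}g(a-\vartheta)+O(s^{-1}).\tag{2.9}
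$$

**Lemma 2.4.** *One has $\partial_aF_\pm=\pm2\pi iI_\mp$. At a common point $(t,H)$,*
$$F_+-F_-=2\pi i\,I_+I_--m\big(\tfrac12\ln N+\beta_-\Lambda\big).\tag{2.10}$$

*Proof.* The functions $\partial_a^2F_\pm$ and $\ln q_\pm$ have the same $t$-derivative by (2.3), and the same asymptotics by (2.8). So they are equal, and by (2.3) the difference $\partial_aF_\pm\mp2\pi iI_\mp$ depends only on $\theta$.

Multiplying $a,s,\theta$ by $k>0$ turns $F_\pm$ into $k^2(F_\pm+\beta_-m\ln k)$. The above difference is therefore homogeneous of degree one in $\theta$. It is also holomorphic and symmetric, so it vanishes.

It follows that $F_+-F_--2\pi iI_+I_-$ depends only on $\theta$. It is holomorphic, symmetric and homogeneous of degree two, hence a multiple of $m$. By Lemma 2.3 and (2.9), at $\theta=0$,
$$\partial_mF_+=\tfrac12\ln\frac uN+\beta_-\ln s_+,\qquad \partial_mF_-=\tfrac12\ln u+\beta_-\ln s_- .$$
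The contributions of $\partial_mI_\pm$ cancel by the first statement, and (2.10) follows. ∎

## 3. Asymptotics of $\tau$

In this section we fix a sign and omit it from all symbols except $d_\pm$ and $I_\mp$. In particular, $s$, $\kappa$, $\Delta$ stand for $s_\pm$, $\kappa_\pm$, $\Delta_\pm$.

### 3.1. Averaging

Fix $\theta$ and $M>1$. Let $n$ be a large integer and $|a-n|\le M$. For $\rho\in\mathbb C$ put
$$
y=I_\mp(a,t),\qquad \chi=\partial_aF+2\pi i\rho=2\pi i(\rho\pm y),\qquad \epsilon=(n|y|)^{-1/2},
$$
and let $\mathcal Y_r=\{|y|>(1-r)n,\ |\arg y|<r\}$. Note that $d\chi/dt=\Omega(a,t)$.

For small $r$ and all large $n$, $t$ is a holomorphic function of $y\in\mathcal Y_r$ with $|s|\asymp|y|$. Write $\lambda=\Omega(I,t)/\Omega(a,t)$. For $|I-a|<rn$ one has, uniformly in $n$,
$$
0<|q|\le q_0<1,\qquad q=O(n/|y|),\qquad \partial_I^kq,\ \partial_I^k\lambda=O(|y|^{-k})\quad(k\le2).\tag{3.1}
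$$
Indeed, for large $|y|/n$ these statements follow from Lemma 2.3 and $\partial_aF=\kappa s+O(n\ln|s/n|)$. For bounded $|y|/n$ they follow from Lemma 2.2 by rescaling and compactness, since $\theta/n\to0$.

**Proposition 3.1.** *There is $r>0$ such that the following holds for all large $n$. For every $(a,\rho)$ there is a unique solution with $I\to a$ and $\psi-\chi\to0$ as $y\to\infty$ along the line $\Re\chi=0$. For $y\in\mathcal Y_r$ and $|\Re\chi|<r$ it satisfies*
$$I=a+\ell(\chi)+O(\epsilon),\qquad\psi=\chi+O(\epsilon),\tag{3.2}$$
$$\tau=\mathcal M\exp\big\{F-\tfrac1{24}\ln(q\Delta)+L(\chi)+O(\epsilon)\big\}.\tag{3.3}$$
*Here $\mathcal M$ is a constant, $F,q,\Delta$ are evaluated at $(a,t)$, and the bounds are uniform in $n,a,\rho$. The function $\tau/\mathcal M$ is holomorphic in $(a,\rho)$.*

*Conversely, let a solution satisfy $|I-n|\le M-1$, $I_\mp\in\mathcal Y_{r/2}$ and $|\psi|\le r/2$ at some point $t_0$. Then it belongs to this family, with $a=I-\ell(\psi)+O(\epsilon)$ and $\chi(t_0)=\psi+O(\epsilon)$.*

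*Proof. Step 1: normal form.* With $\chi$ as time, the Hamiltonian is
$$\mathcal K_0-\lambda\ell,\qquad \mathcal K_0=\frac{H(I,t)-H(a,t)}{\Omega(a,t)},\qquad\partial_I\mathcal K_0=\lambda .$$
Let $\mathcal O_k$ denote holomorphic functions, $2\pi i$-periodic in the angle, that are $O(n\epsilon^k)$ for $y\in\mathcal Y_r$, $|I-a|<rn$, $|\Re\psi|<r$. We allow $r$ to decrease finitely many times. By (3.1), $L\in\mathcal O_1$.

By Cauchy's estimates, $\partial_\psi$ preserves these bounds, $\partial_I$ gains a factor $1/n$, and $\partial_\chi$ gains $1/|y|=n\epsilon^2=O(\epsilon)$. For $k\ge3$, the integral of $n\epsilon^k$ along $y+\mathbb R_+$ is $O(\epsilon^{k-2})$.

Suppose the Hamiltonian is $\mathcal K_0+Z+\mathcal R$, where $Z\in\mathcal O_2$ is independent of the angle and $\mathcal R\in\mathcal O_k$. Let $\partial_\psi^{-1}$ denote the primitive of zero mean, and put
$$S=-\lambda^{-1}\partial_\psi^{-1}(\mathcal R-\langle\mathcal R\rangle)\in\mathcal O_k.$$
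Make the canonical change $I=J+\partial_\psi S(J,\psi,\chi)$, $\phi=\psi+\partial_JS$. It replaces $Z$ by $Z+\langle\mathcal R\rangle$. The new remainder is bounded by terms of the size of $\partial_I\lambda\,(\partial_\psi S)^2$, $\partial_I(Z+\mathcal R)\,\partial_\psi S$ and $\partial_\chi S$, all of which lie in $\mathcal O_{k+1}$.

In the first step $\langle\mathcal R\rangle=0$ and $S=L$. The new remainder is $-\frac12\partial_J(\lambda\ell^2)+\partial_\chi L+\mathcal O_3$. After four steps the Hamiltonian is
$$\mathcal K_0(J,\chi)+Z(J,\chi)+\mathcal O_5,\qquad Z=-\tfrac12\partial_J\big(\lambda\langle\ell^2\rangle\big)+\mathcal O_3 .$$
Since $\langle\ell^2\rangle$ is holomorphic in $q$, (3.1) gives $\partial_JZ=O(|y|^{-2}+\epsilon^3)$.

The total change of variables is
$$
\psi=\phi+O(\epsilon),\qquad I=J+\ell-\partial_\phi\ell\;\partial_JL+Y+\mathcal O_3.\tag{3.4}
$$
The right side is evaluated at $(J,\phi)$. The term $Y\in\mathcal O_2$ comes from the second step and has zero mean.

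*Step 2: the solution.* The equations of motion read
$$\frac{dJ}{d\chi}=O(n\epsilon^5),\qquad \frac{d\phi}{d\chi}=1+O\Big(\frac{|J-a|}{|y|}+\frac1{|y|^2}+\epsilon^3\Big).$$
Integrate them from infinity along the lines $y+\mathbb R_+$. For the norm $\sup(|J-a|/\epsilon+|\phi-\chi|)$, the resulting operator preserves a small ball and has Lipschitz constant $O(1/n)$ there. Its fixed point is holomorphic in $(a,\rho)$ and satisfies
$$J-a=O(\epsilon^3),\qquad\phi-\chi=O(\epsilon),\qquad \frac{d\phi}{d\chi}=1+O(\epsilon^2).$$
Any solution with the prescribed limits obeys the same integral equations and bounds for large $y$, which proves uniqueness. Now (3.2) follows from (3.4).

*Step 3: the tau function.* We have $\frac d{d\chi}(\ln\tau-F)=\mathcal K_0(I,\chi)$. Let $Q(\phi,\chi)$ be this expression written in the new variables at $J=a$. Setting $J=a$ costs $O(\epsilon^3)$.

Since $\mathcal K_0=(I-a)+\frac12\partial_I\lambda\,(I-a)^2+\mathcal O_3$, formulas (3.4) and (2.4) give $Q=\ell+\mathcal O_2$ and
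$$
\langle Q\rangle=\tfrac12\partial_I\big(\lambda\langle\ell^2\rangle\big)\big|_{I=a}+\mathcal O_3=-\frac1{24}\frac d{d\chi}\ln(q\Delta)+\mathcal O_3 .
$$
Put $U_1=\partial_\phi^{-1}(Q-\langle Q\rangle)=L+\mathcal O_2$ and $U_2=\partial_\phi^{-1}\partial_\chi U_1\in\mathcal O_2$. Along the solution,
$$Q-\langle Q\rangle=\frac d{d\chi}(U_1-U_2)+O(n\epsilon^3).$$
Integration from infinity proves (3.3). The integrals converge locally uniformly in $(a,\rho)$, so $\tau/\mathcal M$ is holomorphic in these parameters. This property extends to all $t$ by holomorphic dependence on initial conditions.

*Step 4: the converse.* Since $\ell(0)=0$, we may assume $|\ell|\le\frac14$ for $|\psi|\le r$. Consider the map
$$(a,\chi(t_0))\mapsto\big(I-\ell(\psi),\psi\big)\big|_{t_0},$$
where $q$ in $\ell$ is frozen at its value for the given solution. By (3.2) and $\partial_I\ell=O(\epsilon)$, this map is $O(\epsilon)$-close to the identity on a polydisc of fixed size centered at the prescribed value. By Brouwer's theorem it attains that value. ∎

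### 3.2. Crossing the rows of zeros

Now keep $I$ bounded and let $s\to\infty$ with $\arg s\to\pm\frac\pi2$. We write $x\approx x'$ if $x-x'=O(|s|^{-1/2+\delta})$ for every $\delta>0$. Put
$$X=q^{1/2}e^\psi=-e^\varphi.$$
A point of the curve determines $X$ up to a factor in $q^{\mathbb Z}$.

**Lemma 3.2.** *Continue a solution from a point $s_0$, where $I$ is bounded, along a path of length $O(\ln|s_0|)$. Suppose that $x=X(s_0)e^{\kappa(s-s_0)}$ stays away from $-1$ and that $x^{\pm1}=O(|s|^{d_\pm/2})$. Then the variations of*
$$\ln X-\kappa s,\qquad \hat a=I-\frac X{1+X},\qquad \ln\frac\tau{1+X}-V-\kappa\,\hat a(s_0)\,s$$
*along the path are $\approx0$.*

*Proof.* As long as $I$ is bounded and $X/x$ is close to $1$, we have $qX^{\pm1}=O(|s|^{-1/2})$. Hence $\ell-\frac X{1+X}$ is $O(|s|^{-1/2})$, together with its derivatives in $I$ and $\varphi$. By Lemmas 2.1 and 2.3,
$$
\frac{d\ln X}{\kappa\,ds}\approx1,\qquad\frac{dI}{\kappa\,ds}\approx\frac X{(1+X)^2},\qquad\frac{d(\ln\tau-V)}{\kappa\,ds}\approx I .
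$$
The exact right sides are holomorphic at $q=0$, so these equations persist by analytic continuation through zeros of $\Delta$. Integrating them in turn costs only powers of $\ln|s|$. It also shows that $I$ stays bounded and $X/x$ stays close to $1$. ∎

Call $a$ *regular* if $P(a+k)\ne0$ for all integers $k\ge0$, and *nonresonant* if this holds for all $k\in\mathbb Z$. Define
$$T(a)=s^{e_\pm-\frac12d_\pm a^2}e^{V+\kappa as}\prod_\Theta\mathsf G(a-\vartheta),$$
$$X_a=e^{2\pi i\rho}\,\frac{T(a+1)}{T(a)}=e^{2\pi i\rho+\kappa s}s^{-d_\pm(a+\frac12)}\prod_\Theta\frac{\Gamma(1+a-\vartheta)}{\sqrt{2\pi}}.\tag{3.5}$$
Let $\mathcal C_a$ be the curve $\kappa\,\Re s=d_\pm\Re a\,\ln|s|$. On it $|X_a|\asymp|s|^{-d_\pm/2}$.

**Definition 3.3.** Let $a$ be regular. A tau function has *data* $(a,\rho,\mathcal N)$ if on $\mathcal C_a$
$$I\approx a,\qquad X/X_a\approx1,\qquad \tau/T(a)\approx\mathcal N .$$

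**Proposition 3.4.**

1. *For regular $a$, having data $(a,\rho,\mathcal N)$ is equivalent to having data $(a+1,\rho,e^{2\pi i\rho}\mathcal N)$. In this case, on and between $\mathcal C_a$ and $\mathcal C_{a+1}$,*
$$\tau=\mathcal N\,T(a)\Big[1+X_a+O\big(|s|^{-\frac12+\delta}(1+|X_a|)\big)\Big].\tag{3.6}$$
2. *The function (3.3) has data $\big(a,\ \rho+O(\frac1n),\ \mathcal Me^{-d_\pm\zeta'(-1)+O(1/n)}\big)$.*
3. *For regular $a$ and any $\rho$ there is exactly one tau function with data $(a,\rho,1)$. It is holomorphic in $(a,\rho)$, and (3.6) is locally uniform in these parameters.*
4. *If $\tau$ has data $(a,\rho,\cdot)$ and $(a',\rho',\cdot)$ with $|a-a'|<\frac12$, then $a=a'$ and $\rho-\rho'\in\mathbb Z$.*
5. *For nonresonant $a$, $\tau$ has data $(a,\cdot,\cdot)$ if and only if, along some sequence $s\to\infty$ with $\arg s\to\pm\frac\pi2$,*
$$\frac{\sigma-V'}{\kappa s'}\to a,\qquad\frac{\sigma'-V''}{s'^2}\to0.\tag{3.7}$$

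*Proof.* (1) Apply Lemma 3.2 to horizontal segments from $\mathcal C_a$ to $\mathcal C_{a+1}$, with detours around discs of fixed small radius centered at the points $X_a=-1$. This gives $X/X_a\approx1$ and (3.6) outside the discs. The maximum principle extends (3.6) inside them.

On $\mathcal C_{a+1}$ we get $I\approx a+1$. Since $X_{a+1}=P(a+1)s^{-d_\pm}X_a$, (2.6) gives $qX/X_{a+1}\approx1$. The argument is reversible because $P(a+1)\ne0$.

(2) The line $\Re\chi=0$ stays at bounded distance from $\mathcal C_a$, and Lemma 3.2 transfers estimates between the two. Insert (2.8) and (2.9) into (3.2) and (3.3). The result is Definition 3.3, with $\Gamma$ and $\mathsf G$ replaced by the leading terms of (A.2). The correction factors are holomorphic in $a$ and have the stated size.

(3) For large $a$, existence, holomorphy and uniqueness follow from Proposition 3.1 and the proof of (2). The general case follows by applying (1) finitely many times.

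(4) We may assume $\Re a'\ge\Re a$. Then $X_a\to0$ on $\mathcal C_{a'}$, so $I\to a$ there by Lemma 3.2. Hence $a=a'$, and the asymptotics of $X$ determines $e^{2\pi i\rho}$.

(5) If $\tau$ has data, then (3.7) holds on $\mathcal C_a$ by (2.4) and (2.6).

Conversely, (3.7) gives $I\to a$ and $|q|\asymp|s|^{-d_\pm}$. Choose $X$ with $|q|^{1/2}\le|X|\le|q|^{-1/2}$. By (2.4), $X/(1+X)^2\to0$, so $\hat a$ is within $o(1)$ of $a$ or $a-1$.

Fix a large $n$. Apply Lemma 3.2 repeatedly, replacing $X$ by $qX$ after each row. We reach points where $I=a+n+o(1)$ and $\psi=o(1)$. By (2) and the converse part of Proposition 3.1, $\tau$ has data with first entry $a+n+o(1)$. By (4) this entry is exactly $a+n$, and (1) finishes the proof. ∎

## 4. Connection coefficients

### 4.1. One sector

We restore the signs. For any $(\nu,\omega)\in\mathbb C^2$, let $\tau_{\nu,\omega}$ be the tau function with $+$ data $(\nu+n,\omega,e^{2\pi in\omega})$ for large integers $n$. By Proposition 3.4 it does not depend on $n$ and is entire in $(\nu,\omega)$.

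**Theorem 4.1.** *For all $\theta,\nu,\omega$ and all large $n$, the function $\tau_{\nu,\omega}$ has $-$ data*
$$\big(n-\omega,\ \nu,\ \Xi\,e^{2\pi i\nu(n-\omega)}\big),$$
*where*
$$\ln\Xi=(d-1)\zeta'(-1)+\frac{d-1-12m}{24}\ln N+\Big(\frac d{12}-\frac{dm}{d+1}\Big)\Lambda.\tag{4.1}$$

*Proof.* Put $a=n+\nu$ and $b=n-\omega$, and take $M>|\nu|+|\omega|+2$. Let $t_n$ be the time at which the curve with $I_+=a$ has $I_-=b$. At this time $\epsilon=O(1/n)$ for both signs, and the ratio of the periods stays in a compact subset of the upper half-plane.

By Proposition 3.4(2), $\chi_+(t_n)=2\pi in+O(1/n)$. Since $\ell(0)=0$, (3.2) shows that at $t_n$ the solution satisfies
$$I_+=a+O(1/n),\qquad I_-=b+O(1/n),\qquad\psi_+=O(1/n)\ \bmod 2\pi i .$$
The equations $\psi_+=0$ and $\psi_-=0$ describe the same point of the curve, the half-period $\frac12(\varpi_{\gamma_+}+\varpi_{\gamma_-})$. We may therefore take $\psi_-=O(1/n)$.

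Now apply the converse part of Proposition 3.1 with the sign $-$. Since $\chi_-=2\pi i(\rho-I_+)$, the solution has $-$ data $(b_n,\rho_n,\mathcal N_n)$ with
$$b_n=b+O(1/n),\qquad\rho_n=\nu+O(1/n)\ \bmod\mathbb Z .$$
By Proposition 3.4(1) and (4), $b_n-n$ and $\rho_n\bmod\mathbb Z$ do not depend on large $n$. Hence $b_n=b$ and $\rho_n\equiv\nu$ exactly, and $\mathcal N_ne^{-2\pi in\nu}$ is independent of $n$.

It remains to evaluate $\tau(t_n)$ by (3.3) with both signs. The two expressions refer to the same curve $(I_+,I_-)=(a,b)$. The quantity
$$q^{-\frac1{24}}e^{L(0)}=q^{-\frac1{24}}\prod_{k\ge0}\big(1+q^{k+\frac12}\big)^2$$
is the square of Weber's modular function $\mathfrak f$. It is invariant under $\ln q\mapsto4\pi^2/\ln q$, so it takes the same value at $q_+$ and $q_-$. Using Proposition 3.4(2) again, we find
$$
\mathcal N_n=\exp\Big\{2\pi in\omega+(d-1)\zeta'(-1)+F_+-F_-+\tfrac1{24}(\ln\Delta_--\ln\Delta_+)+O(1/n)\Big\}.
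$$
Insert (2.7) and (2.10), and note that $e^{2\pi i(n\omega+ab)}=e^{2\pi i\nu(n-\omega)}$. Letting $n\to\infty$ proves the theorem. ∎

**Corollary 4.2.** *Let $|\Re\nu|,|\Re\omega|\le\frac12$. With the error terms of (1.2),*
$$
\tau_{\nu,\omega}\simeq\sum_{k=-1}^1e^{2\pi ik\omega}T_+(\nu+k)\ \text{ on }R_0^+,\qquad
\tau_{\nu,\omega}\simeq\Xi\,e^{-2\pi i\nu\omega}\sum_{k=-1}^1e^{2\pi ik\nu}T_-(k-\omega)\ \text{ on }R_0^- .
$$
*In particular, (1.4a) holds for $p=0$.*

*Proof.* The ray $R_0^+$ lies between $\mathcal C_\nu$ and one of $\mathcal C_{\nu\pm1}$. For nonresonant $\nu$ the first formula is therefore (3.6), the third term being absorbed in the error. It remains valid for $|\Re\nu|\le\frac12+\delta$ if $\delta$ in the error is replaced by $4\delta$.

For resonant $\nu$, divide the difference of the two sides by $\mathcal D(\nu)$ and apply the maximum principle on a small circle in the $\nu$-plane. The ray $R_0^-$ is treated in the same way, using Theorem 4.1.

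On the respective rays,
$$T_+(\nu)=\mathcal D(\nu)\prod_j\mathsf G(\nu-\theta_j),\qquad T_-(-\omega)=e^{-\pi i(e_--\frac12\omega^2)}\,\mathsf G(-\omega)\,\mathcal G(\omega).$$
Substituting $(d,N)=(2,64)$ and $(3,27)$ in (4.1) gives $\Xi e^{-\pi ie_-}=Ce^{\pi ic_1}$, with the constants (1.5). ∎

At resonant parameters the amplitudes on the rays may vanish. Theorem 4.1 still compares nonzero amplitudes, on the curves $\mathcal C_{n+\nu}$ and $\mathcal C_{n-\omega}$.

### 4.2. The other sectors

Let $t\mapsto t^*$ be the reflection in the line containing $R_0^\pm$, and put $\tau^*(t)=\overline{\tau(t^*)}$. Substitution in (1.1) shows that $\tau^*$ is a tau function with parameters $\mp\bar\theta$.

**Lemma 4.3.** *If $\tau$ has $\pm$ data $(a,\rho,\cdot)$ with nonresonant $a$, then $\tau^*$ has $\pm$ data $(-\bar a,-\overline{\rho'},\cdot)$, where*
$$e^{2\pi i(\rho+\rho')}=\prod_{\Theta_\pm}\big(1-e^{\pm2\pi i(a-\vartheta)}\big).$$

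*Proof.* We have $\overline{s_\pm(t^*)}=e^{\mp\pi i}s_\pm(t)$ and $\overline{V_\pm(t^*)}=V_\pm(t)$. By Proposition 3.4(5), $\tau^*$ has data of the stated form for some $\rho'$.

By (3.6) and Rouché's theorem, the zeros of $\tau$ between $\mathcal C_a$ and $\mathcal C_{a+1}$ are asymptotic to the points $X_a=-1$. Their reflections are zeros of $\tau^*$, so they are asymptotic to the points $X^*_{-\bar a-1}=-1$. By (3.5),
$$
X_a(t)\,\overline{X^*_{-\bar a-1}(t^*)}=e^{2\pi i(\rho+\rho')\mp\pi id_\pm(a+\frac12)}\prod_{\Theta_\pm}\frac{\Gamma(1+a-\vartheta)\Gamma(\vartheta-a)}{2\pi}.
$$
This product is constant, so it equals $1$. Euler's reflection formula and $\sum\vartheta=0$ give the result. ∎

*Proof of Theorem A.* Corollary 4.2 covers the rays $R_0^\pm$. The nonvanishing conditions in the theorem are exactly the nonresonance conditions of Lemma 4.3.

Reflect $\tau_{\nu_0,\omega_0}$ in $R_0^+$. By Lemma 4.3 the result is a multiple of $\tau_{-\bar\nu_0,-\bar\omega_1}$ with parameters $-\bar\theta$, where $\omega_1$ is given by (1.3). Apply Corollary 4.2 to this function and take complex conjugates. With $m$ replaced by $\bar m$ under the bars,
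$$
\overline{\mathcal D(-\bar\nu)}=e^{-\pi i(e_+-\frac d2\nu^2)}\mathcal D(\nu),\qquad\overline{\mathcal G(-\bar\omega)}=e^{-\pi i(e_--\frac12\omega^2)}\mathcal G(\omega).
$$
We obtain (1.2) on $R_1^-$, and (1.4b) for $p=0$ with $c_2=e_+-e_--c_1$. This is the value in (1.5).

Now reflect $\tau_{\nu_0,\omega_0}$ in $R_0^-$. By Theorem 4.1, Lemma 4.3 and Proposition 3.4(3), the result is a multiple of $\tau_{-\bar\nu_{-1},-\bar\omega_0}$ with parameters $\bar\theta$, where $\nu_{-1}$ is given by (1.3). The same computation gives (1.4b) for $p=-1$.

The two reflections generate a group that acts transitively on the sectors. Their product is a rotation that changes $p$ by one and $\theta$ to $-\theta$. Induction therefore proves (1.2) and (1.4) for all rays reached.

The converse is Proposition 3.4(5), since integer shifts of $\nu,\omega$ change $\tau_{\nu,\omega}$ only by a constant factor. ∎

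### 4.3. Painlevé II monodromy

To compare with [ILTZ] we use two known facts, both recalled in Section 1 of that paper.

- The Stokes multipliers define a holomorphic map from the space of P$_{\rm II}$ solutions to the surface
$$\mathsf s_1\mathsf s_2\mathsf s_3-\mathsf s_1-\mathsf s_2-\mathsf s_3+2\cos\pi(\theta_1-\theta_2)=0,$$
and this map is bijective over the smooth points.
- Suppose that all $\mathsf s_j$ and all $1-\mathsf s_j\mathsf s_k$ with $j\neq k$ avoid $\mathbb R_{\le0}$. Then, by [Ka], $\tau$ is asymptotic to multiples of $\mathcal D(\nu)$ on $R_0^+$ and of $\mathcal G(\omega)$ on $R_0^-$, where $|\Re\nu|,|\Re\omega|<\frac12$ and
$$e^{2\pi i\nu}=\mathsf s_2,\qquad e^{2\pi i\omega}=1-\mathsf s_1\mathsf s_2.\tag{4.2}$$

**Corollary 4.4.** *For every value of the parameter, the tau function of any P$_{\rm II}$ solution with $\mathsf s_2(1-\mathsf s_1\mathsf s_2)\ne0$ is a multiple of $\tau_{\nu,\omega}$, with $(\nu,\omega)$ given by (4.2). Theorem A therefore applies to it.*

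*Proof.* By Corollary 4.2, nonresonant $\nu,\omega$ in the open strip can be read off from the leading asymptotics. On this set the holomorphic map from $(\nu,\omega)$ to the space of solutions is injective, hence open. So (4.2) holds for the Stokes data of $\tau_{\nu,\omega}$ on a nonempty open set, and by analytic continuation on all of $\mathbb C^2$.

The $\mathsf s_3$-derivative of the cubic is $\mathsf s_1\mathsf s_2-1\neq0$. Thus (4.2) determines a unique point of the surface, and this point is smooth. ∎

## 5. Concluding remarks

The formulas admit three checks, none of which was used in the proofs.

First, for $d=2$ formula (4.1) reproduces all the factors found by a different method in [ILTZ].

Second, for $d=3$ and $x_p=e^{2\pi i\nu_p}$, eliminating the $\omega_p$ from (1.3) gives
$$x_0x_2+x_1+x_{-1}=\sum_je^{-2\pi i\theta_j}.$$
This agrees with the isomonodromic connection formula in [GL, Theorem B].

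Third, the cubic folding transformation of P$_{\rm IV}$ [TOS] tests the constant $C=C(m)$. It expresses a tau function with $\theta=0$, taken at the point $(-3)^{1/4}t$, as $e^{-t^4/36}$ times a product of three tau functions with $\theta=(\frac13,0,-\frac13)$. It exchanges the two types of rays. Comparing leading terms by means of (A.3) and disregarding phases requires
$$C(0)\,C(\tfrac29)^3=3^{1/4}e^{8\zeta'(-1)},$$
and (1.5) satisfies this identity.

We have not described $\tau$ on a ray where (1.3) forces $e^{2\pi i\nu_p}$ or $e^{2\pi i\omega_p}$ to vanish, since the asymptotics there has a different form. Nor do we address the all-order Fourier expansions of [Na, BLMST], which the argument does not need.

## Appendix A. Barnes $G$-function

The function $\mathsf G$ is entire, vanishes exactly at the negative integers, and satisfies
$$\mathsf G(x+1)=\frac{\Gamma(1+x)}{\sqrt{2\pi}}\,\mathsf G(x).\tag{A.1}$$
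As $x\to\infty$ in the right half-plane, with $g$ as in Section 2.3,
$$
\frac{\Gamma(1+x)}{\sqrt{2\pi}}=x^{\frac12}e^{g'(x)}\big(1+O(x^{-1})\big),\qquad
\mathsf G(x)=x^{-\frac1{12}}e^{g(x)+\zeta'(-1)}\big(1+O(x^{-1})\big).\tag{A.2}
$$
The triplication formula reads
$$\prod_{j,k=-1}^{1}\mathsf G\Big(x+\frac{j+k}3\Big)=3^{\frac1{12}-\frac92x^2}e^{8\zeta'(-1)}\,\mathsf G(3x).\tag{A.3}$$
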